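\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\SN}{\mathcal N}
\newcommand{\SD}{\mathcal D}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title[Pesin's formula for components of SRB-like measures]
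{Pesin's Entropy Formula for the ergodic components of SRB-like measures of $C^1$ maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pesin's entropy formula, SRB-like measures, non-uniform expansion,
large deviations, dominated splitting}
\subjclass[2020]{Primary: 37D25; Secondary: 37C40, 37D30, 37D35.}

\begin{document}

\begin{abstract}
For an arbitrary $C^1$ local diffeomorphism we prove a large deviation bound
for the volume, expressed through the least Lyapunov exponent and the defect
in Ruelle's inequality of each ergodic component. It implies that, for every
weak-SRB-like measure, the least exponent has non-positive integral outside
the expanding components that satisfy Pesin's Entropy Formula. This is sharp:
we construct a $C^1$ non-uniformly expanding map which attains equality, and
whose physical measure has a full basin and violates the formula. The bound
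also holds on attractors with a dominated splitting. With one-dimensional
center subbundles, every weak-SRB-like measure has components satisfying the
formula. For $C^{1+\beta}$ diffeomorphisms, every weak-SRB-like measure with
positive exponents along the dominating bundle is a Gibbs $cu$-state, which
answers a question of Burguet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Ruelle's inequality \cite{Ru78}, the entropy of an invariant measure of a
$C^1$ map is at most the integral of the sum of its positive Lyapunov
exponents. When equality holds, the measure satisfies \emph{Pesin's Entropy
Formula}. For $C^{1+\beta}$ diffeomorphisms this property characterizes SRB
measures \cite{LY,Br}. In class $C^1$ there is no control of distortion, and
one asks whether the measures that are visible from the volume still satisfy
the formula.

Catsigeras and Enrich \cite{CE} formalized visibility through SRB-like
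measures. With Cerminara they bounded the entropy of these measures from below
in the presence of a dominated splitting \cite{CCE1}, and introduced the larger
class of weak-SRB-like measures \cite{CCE2}. Araujo and Santos
\cite[Theorem D]{AS} proved that, for a $C^1$ non-uniformly expanding local
diffeomorphism, every \emph{expanding} weak-SRB-like measure satisfies the
formula. Their theorem is silent as soon as some ergodic components of the
measure are not expanding.

Later work has mostly addressed existence. Burguet and Yang
\cite[Theorems A and E]{BY} showed that non-uniform expansion on a set of
positive volume produces an ergodic expanding measure satisfying the formula,
and proved the analogous entropy bound along a dominating bundle. Bai, Lin and
Tian \cite{BLT} obtained existence results for continuous invariant splittings
that need not be dominated. For partially hyperbolic attractors, the case of a
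one-dimensional center was studied in \cite{CYZ,HYY}, and the case of several
one-dimensional center subbundles in \cite{CMY,Bu}. In the latter setting
Burguet \cite{Bu} proved, in class $C^{1+\beta}$, that almost every point has
\emph{some} empirical measure with an SRB component, and asked what can be said
about \emph{all} of them.

Here we prove an inequality for every invariant measure, with no hypothesis of
expansion on the map or on the measure. It limits how much of a weak-SRB-like
measure can fail the formula, and we show that the limit is attained.

\subsection{Statement of results}

Throughout, $f:M\to M$ is a $C^1$ local diffeomorphism of a closed Riemannian
manifold, $\Leb$ is the normalized volume, and invariant measures are Borel
probabilities.

\subsubsection{Weak-SRB-like measures}

Fix a distance for the weak$^*$ topology. Let
$\sigma_n(x)=\frac1n\sum_{j<n}\delta_{f^jx}$, and let $p\omega(x)$ be the set
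of limit points of this sequence. For a probability $\mu$ put
\[
A_{\eta,n}(\mu)=\{x:\dist(\sigma_n(x),\mu)<\eta\},\qquad
I(\mu)=-\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log\Leb(A_{\eta,n}(\mu)).
\]
Then $I\ge0$, and $I(\mu)=\infty$ if $\mu$ is not invariant. The measure $\mu$
is \emph{weak-SRB-like} if $I(\mu)=0$. It is \emph{SRB-like} if
$\{x:\dist(p\omega(x),\mu)<\eta\}$ has positive volume for all $\eta>0$.
SRB-like measures are weak-SRB-like, and so are all the elements of
$p\omega(x)$ for $\Leb$-a.e.\ $x$ (Lemma~\ref{le:ae}).

As in \cite{AS}, the map $f$ is \emph{non-uniformly expanding} if, for some
$\sigma\in(0,1)$,
\begin{equation}\label{eq:nue}
\limsup_{n\to\infty}\frac1n\sum_{j<n}\log\|Df(f^jx)^{-1}\|<\log\sigma
\end{equation}
for $\Leb$-a.e.\ $x$. A measure is called expanding in \cite{AS} when
\eqref{eq:nue} holds almost everywhere for it, which forces all its exponents
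to be positive.

\subsubsection{Local diffeomorphisms}

Let $\mu$ be invariant. For $\mu$-a.e.\ $x$, denote by $\lambda(x)$ the least
Lyapunov exponent, by $\Sigma^+(x)$ the sum of the positive exponents with
multiplicity, and by $h(x)$ the entropy of the ergodic component of $x$. The
\emph{defect} $\Delta=\Sigma^+-h$ is non-negative, and $\mu$ satisfies Pesin's
Entropy Formula exactly when $\Delta=0$ almost everywhere.

\begin{maintheorem}\label{th:A}
For every $C^1$ local diffeomorphism $f$ and every invariant measure $\mu$,
\begin{equation}\label{eq:A}
I(\mu)\ge\sup_{t>0}\int\min\{\Delta,t\lambda\}\,d\mu .
\end{equation}
Moreover, $I(\mu)\ge\int\log|\det Df|\,d\mu-h_\mu(f)$.
\end{maintheorem}

The second inequality is of a familiar kind \cite{CCE1,AS,CYZ}. The new one is
\eqref{eq:A}. It says that an orbit which expands along a component with
positive defect pays for it in volume, unless the expansion only undoes a
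contraction.

Let $G=\{\lambda>0,\ \Delta=0\}$. This is the set of points whose ergodic
component has only positive exponents and satisfies the formula.

\begin{maincorollary}\label{co:B}
Let $\mu$ be a weak-SRB-like measure of a $C^1$ local diffeomorphism.
\begin{enumerate}
\item We have $\int_{M\setminus G}\lambda\,d\mu\le0$.
\item If $\lambda\ge0$ $\mu$-a.e., then $\mu$ satisfies Pesin's Entropy Formula.
\item If $f$ is non-uniformly expanding with constant $\sigma$ and $\mu$ is
SRB-like, then $\mu(G)\ge|\log\sigma|/\log\max\|Df\|$.
\end{enumerate}
\end{maincorollary}

Each of (1) and (2) contains the entropy formula of \cite[Theorem D]{AS}, and
neither assumes that $f$ is non-uniformly expanding. Item (3) applies to every
SRB-like measure. We also get a necessary and sufficient form of the existence
theorem of \cite{BY} for local diffeomorphisms.

\begin{maincorollary}\label{co:C}
If $\mu$ is ergodic with $\lambda>0$, then $I(\mu)=\Delta$. Moreover, the
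following are equivalent:
\begin{enumerate}
\item some ergodic measure has only positive exponents and satisfies Pesin's
Entropy Formula;
\item some weak-SRB-like measure has $\int\lambda\,d\mu>0$;
\item there are $\ell\ge1$ and $c>0$ such that
\[
\limsup_{n\to\infty}\frac1n\log\Leb\Big\{x:\sum_{j<n}\log\|Df^\ell(f^jx)^{-1}\|\le-cn\Big\}=0 .
\]
\end{enumerate}
\end{maincorollary}

The inequality $I(\mu)\le\Delta$ is essentially in \cite[Section 7]{AS}. The
implication (3)$\Rightarrow$(1) is close to the argument of \cite{BY}, which
assumes positive volume but works with sets of subexponential volume.

\subsubsection{Sharpness}

Even for non-uniformly expanding maps, the conclusion of Corollary~\ref{co:B}
cannot be improved to the formula for $\mu$ itself.

\begin{maintheorem}\label{th:D}
\leavevmode
\begin{enumerate}
\item There are a $C^1$ non-uniformly expanding local diffeomorphism of $\TT^2$
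and a measure $\mu$ such that $\sigma_n(x)\to\mu$ for $\Leb$-a.e.\ $x$, while
\[
h_\mu(f)=\tfrac54\log2<\tfrac32\log2=\int\Sigma^+\,d\mu .
\]
Furthermore $\mu(G)=1/4$ and $\int_{M\setminus G}\lambda\,d\mu=0$.
\item There is a $C^1$ non-uniformly expanding local diffeomorphism of $\TT^3$
with an ergodic weak-SRB-like measure that violates Pesin's Entropy Formula.
\end{enumerate}
\end{maintheorem}

The abstract of \cite{AS} announces the formula for all ergodic weak-SRB-like
measures. By item (2), the hypothesis that the measure is expanding, present in
the theorem proved there, cannot be omitted.

\subsubsection{Attractors with a dominated splitting}\label{ss:dom}

Let $U$ be open with $f(\overline U)\subset U$, and let
$\Lambda=\bigcap_nf^n(\overline U)$. Suppose that $T_\Lambda M=E\oplus F$ is a
continuous invariant splitting with $k=\dim F\ge1$ and that, for some $N_1\ge1$,
\[
\|Df^{N_1}|E_z\|\le\tfrac12\,\mm(Df^{N_1}|F_z)\qquad(z\in\Lambda),
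\]
where $\mm(A)=\|A^{-1}\|^{-1}$. We allow $U=M$ and $E=\{0\}$. For an invariant
measure on $\Lambda$, let $\lambda_F(x)$ be the least exponent along $F$, let
$J_F(x)$ be the sum of the exponents along $F$, and put
$\Delta_F=\max\{J_F-h,0\}$.

\begin{maintheorem}\label{th:E}
Every invariant measure $\mu$ supported on $\Lambda$ satisfies
\[
I(\mu)\ge\sup_{t>0}\int\min\{\Delta_F,t\lambda_F\}\,d\mu
\qquad\text{and}\qquad I(\mu)\ge\int(J_F-h)\,d\mu .
\]
\end{maintheorem}

Theorem~\ref{th:A} is the case $U=M$, $E=\{0\}$. Indeed, $\Delta_F=\Delta$
where $\lambda>0$, and both minima equal $t\lambda$ elsewhere.

\begin{maincorollary}\label{co:F}
Let $\mu$ be a weak-SRB-like measure supported on $\Lambda$.
\begin{enumerate}
\item If $G_F=\{\lambda_F>0,\ h\ge J_F\}$, then
$\int_{M\setminus G_F}\lambda_F\,d\mu\le0$.
\item Suppose that $T_\Lambda M=E^s\oplus E_1\oplus\dots\oplus E_l\oplus E^u$ is
dominated, with $\dim E_i=1$, $E^s$ uniformly contracted and $E^u$ uniformly
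expanded. Let $u$ be the essential minimum for $\mu$ of the number of positive
exponents. Then almost every ergodic component of $\mu$ with exactly $u$
positive exponents satisfies Pesin's Entropy Formula.
\end{enumerate}
\end{maincorollary}

Item (1) recovers \cite[Theorem A]{BY} and locates the measure found there
inside any weak-SRB-like measure with $\int\lambda_F\,d\mu>0$. By item (2), for
$\Leb$-a.e.\ $x\in U$ \emph{every} element of $p\omega(x)$ has components
satisfying the formula, already in class $C^1$.

Now let $f$ be a $C^{1+\beta}$ diffeomorphism and $E\ne\{0\}$. Almost every
point with $\lambda_F>0$ has a Pesin unstable manifold $W^F$ tangent to $F$.
Let $h^F(x)\le J_F(x)$ be the Ledrappier--Young entropy along $W^F$ of the
ergodic component of $x$. A measure is a \emph{Gibbs $cu$-state} if
$\lambda_F>0$ and $h^F=J_F$ almost everywhere. This amounts to absolute
continuity of its conditional measures on $W^F$.

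\begin{maintheorem}\label{th:G}
In this setting, every weak-SRB-like measure $\mu$ on $\Lambda$ satisfies
\[
\int_{M\setminus G'}\lambda_F\,d\mu\le0,\qquad G'=\{\lambda_F>0,\ h^F=J_F\}.
\]
In particular, if $\lambda_F>0$ $\mu$-a.e., then $\mu$ is a Gibbs $cu$-state.
\end{maintheorem}

For the attractors of Corollary~\ref{co:F}(2), Burguet
\cite[Section 3, Question]{Bu} expected the following for $\Leb$-a.e.\ $x$: if
all the measures in $p\omega(x)$ have positive exponents along one of the
dominating bundles, then they are all Gibbs states along it.
Theorem~\ref{th:G} proves this, one measure at a time.

\subsubsection{Method}

We use hyperbolic times \cite{Al,ABV}. The volume estimate of
Lemma~\ref{le:product} is a variant of the Gibbs property of Burguet and Yang
\cite{BY}, who use it to construct a measure from selected pieces of orbits.
Here the measure $\mu$ is given. We use it to define a cost function, and
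consider the hyperbolic times of the \emph{minimum} of this cost and the
expansion rate. An orbit that imitates $\mu$ must pay the cost at these times.

\subsection{Further Questions}

\begin{question}
The second half of Burguet's question asks whether, for almost every point
outside the basins of hyperbolic SRB measures, every empirical measure has a
non-hyperbolic SRB component. Corollary~\ref{co:F}(2) supplies a component
satisfying the formula. Is it non-hyperbolic?
\end{question}

\begin{question}
Does Theorem~\ref{th:E} have a counterpart for the non-dominated splittings of
\cite{BLT}?
\end{question}

\subsection{Organization of the Paper}

Section~\ref{s:ex} proves Theorem~\ref{th:D} and is independent of the rest.
Section~\ref{s:pre} collects facts on entropy and on discs nearly tangent to
$F$. Theorems~\ref{th:A} and~\ref{th:E} are proved in Section~\ref{s:ld}, their
corollaries in Section~\ref{s:ef}, and Theorem~\ref{th:G} in
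Section~\ref{s:gibbs}. We write $S_n\varphi=\sum_{j<n}\varphi\circ f^j$, and
likewise for other maps.

\section{Examples}\label{s:ex}

Both examples are skew products over a circle map whose typical orbits
alternate between two Cantor sets in longer and longer runs. Its construction
borrows from Bowen's horseshoe of positive measure \cite{Bo}, from Hofbauer's
potentials \cite{Ho}, and from Quas's realization of symbolic measures by $C^1$
circle maps \cite{Qu}.

\subsection{A circle map with long runs}

Let $Tx=7x\bmod1$ and write points in base $7$. The digits $1,2$ have
\emph{type} $1$, the digits $4,5$ have type $2$, and $0,3,6$ are \emph{gap}
digits. Let $K$ be the set of points with no gap digit. Let $K_i\subset K$ be
the set of points with digits of type $i$ only, and $\nu_i$ its uniform
Bernoulli measure. The types of a point of $K$ form maximal runs, of lengths
$r_1,r_2,\dots$

For integers $r\ge0$ and $r'\ge1$ put
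\[
c(r)=\sqrt r+r^{1/4},\qquad P(r,r')=Z(r)^{-1}\exp\big(-|\sqrt{r'}-c(r)|\big),
\]
where $Z(r)$ makes $P(r,\cdot)$ a probability. Note that
$e^{-1}\le Z(r)=O(1+\sqrt r)$. Define a probability $m_K$ on $K$ as follows.
The first type is chosen uniformly. The run lengths form the Markov chain with
transitions $P$ started at $r_0=0$. Given the types, the digits are independent
and uniform.

\begin{lemma}\label{le:runs}
Almost surely $r_{j+1}/r_j\to1$ and $\liminf r_j/j^2>0$. The Jacobian of $T|K$
with respect to $m_K$ is $e^{\gamma_0}$, where $\gamma_0$ is continuous on $K$
and equals $\log2$ on $K_1\cup K_2$.
\end{lemma}

\begin{proof}
Call a step $r\to r'$ with $r\ge1$ good if $|\sqrt{r'}-c(r)|\le r^{1/4}/2$. A
step from $r$ is bad with probability $O(\sqrt r\,e^{-r^{1/4}/2})$, which is
summable in $r$, and good steps increase $r$. Hence, from any large enough
state, all subsequent steps are good with probability at least $1/2$. The chain
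visits such states infinitely often, so almost surely it makes only finitely
many bad steps. Then
$\frac12\le\sqrt{r_{j+1}}-\sqrt{r_j}\le\frac32r_j^{1/4}$ for large $j$, which
gives the first assertion.

Comparing the masses of cylinders, the Jacobian is
\[
\frac{2P(0,r_1-1)P(r_1-1,r_2)}{P(0,r_1)P(r_1,r_2)}\quad\text{if }r_1\ge2,
\qquad\frac{2P(0,r_2)}{P(0,1)P(1,r_2)}\quad\text{if }r_1=1 .
\]
For fixed $r_1$ this does not depend on $r_2$ once $r_2$ is large. As
$r_1\to\infty$ it tends to $2$ uniformly in $r_2$, because $c(r)-c(r-1)\to0$.
So it extends to a positive continuous function on $K$.
\end{proof}

\begin{lemma}\label{le:base}
There is a circle homeomorphism $H$ such that $g=HTH^{-1}$ is a $C^1$ local
diffeomorphism with $g'\circ H=e^{\gamma_0}$ on $K$, the measure $H_*m_K$ is the
normalized restriction of $\Leb$ to $H(K)$, and $\Leb$-a.e.\ $g$-orbit enters
$H(K)$.
\end{lemma}

\begin{proof}
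Extend $\gamma_0$ continuously to the circle. For a word $v$, let $\tau_v$ be
the corresponding inverse branch of $T^{|v|}$ and $[v]$ the closure of its
image. A \emph{block} is a word $wb$ in which $b$ is a gap digit and $w$
contains none. Let $a_p$ be the sum of $\sup_{[wb]}e^{-S_p\gamma_0}$ over the
blocks of length $p$. We have
$m_K([w])=\int e^{-S_{p-1}\gamma_0\circ\tau_w}dm_K$, so uniform continuity gives
$\sup_{[wb]}e^{-S_p\gamma_0}\le e^{o(p)}m_K([w])$. Thus $a_p\le e^{o(p)}$.

We may therefore choose a continuous non-decreasing function $\delta$ on
$[0,\infty)$ with $\delta(0)=0$ and
\[
a_p\exp\big(-p\,\delta(7^{-p}/6)\big)\le1/(4p^2)\qquad(p\ge1).
\]
Put $\gamma=\gamma_0+\delta(\dist(\cdot,K))$. Each gap interval $[b]$ is at
distance at least $1/42$ from $K$. So if $x\in[wb]$ and $|wb|=p$, the points
$x,\dots,T^{p-1}x$ are at distance at least $7^{-p}/6$ from $K$. It follows that
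the sum of $\sup_{[v]}e^{-S_{|v|}\gamma}$ over all blocks $v$ is less than $1$.

A word ending in a gap digit is a concatenation of blocks in a unique way.
Summing over all such words, we get a finite measure
\[
m=m_K+\sum_v(\tau_v)_*\big(e^{-S_{|v|}\gamma\circ\tau_v}\,m_K\big).
\]
It has full support and no atoms, it agrees with $m_K$ on $K$, and it is
carried by $\bigcup_jT^{-j}K$. Sorting the terms by their first digit gives
$m=\sum_{a=0}^6(\tau_a)_*(e^{-\gamma\circ\tau_a}m)$. Thus $T$ has Jacobian
$e^\gamma$ for $m$. Take $H(x)=m([0,x])/m([0,1])$. Then $g$ has the continuous
positive Jacobian $e^{\gamma\circ H^{-1}}$ for $\Leb$, and this is its
derivative.
\end{proof}

From now on we transport $K$, $K_i$, $m_K$ and $\nu_i$ by $H$. Let $\Phi_1$ and
$\Phi_2$ be smooth local diffeomorphisms of a torus that are isotopic through
local diffeomorphisms. The arcs $H([1/7,3/7])$ and $H([4/7,6/7])$ are disjoint.
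So there is a smooth family $\Phi_x$ of local diffeomorphisms equal to $\Phi_1$
on the first arc and to $\Phi_2$ on the second. Set
\begin{equation}\label{eq:skew}
f(x,y)=(g(x),\Phi_x(y)).
\end{equation}
This is a $C^1$ local diffeomorphism, and $Df$ is block diagonal over $K$. By
Lemma~\ref{le:base}, an asymptotic property holds $\Leb$-a.e.\ as soon as it
holds $(m_K\times\Leb)$-a.e. By Lemma~\ref{le:runs} and the law of large
numbers, the empirical measures of $m_K$-a.e.\ $x$ tend to
$\frac12(\nu_1+\nu_2)$. On the support of this measure $g'=2$.

\subsection{A physical measure that violates the formula}

Let the fiber be the circle and $\Phi_2(y)=2y$. Let $B$ be a small closed arc
centered at $0$. Choose $\Phi_1$ of degree $2$ such that
\begin{itemize}
\item $\Phi_1'\ge2^{-1/2}$, and $\Phi_1(y)=2^{-1/2}y$ near $0$;
\item $|\Phi_1(y)|<|y|$ on $B\setminus\{0\}$, and $\Phi_1'>2$ off the interior
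of $B$.
\end{itemize}
It suffices to let $\Phi_1'$ rise from $2^{-1/2}$ to a constant in a thin inner
collar of $\partial B$. The constant exceeds $2$ because $\int\Phi_1'=2$.

Since $\Phi_1$ is two-to-one, the points whose first $j$ iterates avoid $B$ have
measure at most $\vartheta^j$, for some $\vartheta<1$. Points of $B$ satisfy
$|\Phi_1^j(y)|=O(2^{-j/2})$.

\begin{proof}[Proof of Theorem~\ref{th:D}(1)]
We claim that for almost every point the empirical measures converge to
\[
\mu=\tfrac12\,\nu_1\times\delta_0+\tfrac14\,\nu_2\times\delta_0
+\tfrac14\,\nu_2\times\Leb .
\]
Condition on a sequence of types satisfying Lemma~\ref{le:runs}. The fiber
coordinate is then independent of the digits. Its law at each time has a smooth
density, whose total variation we denote by $V$. The density is at most $1+V$.
Differentiating the transfer operators, a step of type $2$ replaces $V$ by at
most $V/2$, and a step of type $1$ by at most $\sqrt2\,V+O(1)$.

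Consider a run of type $1$ and length $r$, followed by a run of type $2$ and
length $r'$. The first run replaces $V$ by at most $2^{r/2}(V+O(1))$. Since
$r'/r\to1$, it follows that $V$ is bounded at the beginnings of the runs of type
$1$. It is also bounded after $\lceil r/2\rceil$ steps of the following run.

Fix $\eps>0$. Except with probability $O(\vartheta^{\eps r})$, the fiber
coordinate enters $B$ within the first $\eps r$ steps of the first run. It then
converges to $0$, and ends this run with $|y|=O(2^{-(1-\eps)r/2})$. So
$|y|=O(2^{-\eps r/2})$ during the first $(\frac12-\eps)r$ steps of the second
run. During the last $r'-\lceil r/2\rceil$ steps, the orbit follows the
Bernoulli system $(g\times\Phi_2,\nu_2\times\Leb)$ from an initial law of
bounded density. The digits after the end of a run affect Birkhoff averages over
that run only by $o(1)$.

Birkhoff averages of continuous functions over a Bernoulli shift have
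exponentially small deviations. Apply this to the digits in both runs and to the
last stretch. The three stretches have lengths $r$, $r/2$ and $r/2$ up to
$o(r)$. So the average of a given continuous function over the two runs is
within $O(\eps)$ of its $\mu$-integral, except with probability exponentially
small in $r$. These probabilities are summable because $\liminf r_j/j^2>0$.
Since $r_j=o(r_1+\dots+r_j)$, the Borel--Cantelli lemma proves the claim.

The three ergodic components of $\mu$ have the following data.
\[
\begin{array}{c|c|c|c|c}
&\text{weight}&\text{exponents}&h&\Delta\\\hline
\nu_1\times\delta_0&1/2&\log2,\ -\frac12\log2&\log2&0\\
\nu_2\times\delta_0&1/4&\log2,\ \log2&\log2&\log2\\
\nu_2\times\Leb&1/4&\log2,\ \log2&2\log2&0
\end{array}
\]
Also $\int\log\|Df^{-1}\|\,d\mu=-\frac14\log2<0$, so $f$ is non-uniformly
expanding. The remaining assertions are read off the table.
\end{proof}

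\begin{remark}
Here $\Leb$ is an expanding conformal measure for the potential
$-\log|\det Df|$. Its only SRB-like measure $\mu$ has free energy $0$, whereas
$\nu_1\times\delta_0$ has free energy $\frac12\log2$. So $\mu$ is not an
equilibrium state. This answers the last question of
\cite[Subsection 1.2]{AS} in the negative.
\end{remark}

\subsection{An ergodic weak-SRB-like measure that violates the formula}

\begin{proof}[Proof of Theorem~\ref{th:D}(2)]
Let the fiber be $\TT^2$. Take a diffeomorphism $R$ isotopic to the identity and
equal to the rotation by $\pi/2$ near $0$. Put $\Phi_2=qR$, with the integer $q$
so large that $\|D\Phi_2^{-1}\|\le1/2$. Let $\Phi_1$ be a product of two circle
maps of degree $q$ with derivatives at least $2^{-1/2}$, equal near $0$ to the
linear map $A=\operatorname{diag}(2^{1/4},2^{-1/2})$. Both maps are isotopic to
$y\mapsto qy$ through local diffeomorphisms.

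For the map \eqref{eq:skew}, the upper limit in \eqref{eq:nue} is almost
everywhere at most $\frac14\log2-\frac12\log2<0$. So $f$ is non-uniformly
expanding. The ergodic measure $\mu=\nu_1\times\delta_0$ has entropy $\log2$ and
$\Sigma^+=\frac54\log2$. It remains to prove that $I(\mu)=0$.

Fix $\eta>0$ and a large $p$. Let $X_n\subset K$ be the set of points whose first
$n$ types repeat the pattern $1^p2$. Since $P(p,1)P(1,p)\ge e^{-O(\sqrt p)}$, we
have $m_K(X_n)\ge e^{-O(n/\sqrt p)}$ for large $n$. Near $0$, two periods of the
pattern act on the fiber by
\[
(qRA^p)^2=-q^22^{-p/4}\operatorname{Id},
\]
which is a contraction. Hence, if $Y$ is a small enough ball around $0$, orbits
starting in $X_n\times Y$ keep their fiber coordinate as close to $0$ as we wish
up to time $n$.

Type $2$ has frequency $1/(p+1)$ in the pattern. By the law of large numbers, at
least half of $X_n\times Y$ lies in $A_{\eta,n}(\mu)$ for large $n$. Thus
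$\limsup\frac1n\log\Leb(A_{\eta,n}(\mu))\ge-O(1/\sqrt p)$. Let $p\to\infty$.
\end{proof}

\section{Preliminary definitions and results}\label{s:pre}

We work in the setting of Subsection~\ref{ss:dom} and drop the subscript $F$
from $\lambda$, $J$ and $\Delta$. We embed $M$ isometrically in a Euclidean space
and use the Euclidean distance. Put
\[
B(x,n,\rho)=\{y:|f^jy-f^jx|\le\rho\text{ for }0\le j\le n\},
\]
and define $B^\circ(x,n,\rho)$ with strict inequalities. A set is
\emph{$(n,\rho)$-separated} if $y\notin B(x,n,\rho)$ for any two distinct points
$x,y$ of it.

\subsection{Entropy and empirical measures}

We use three standard facts about an invariant measure $\mu$.
\begin{enumerate}
\item[(E1)] For every $\rho>0$ and $\mu$-a.e.\ $x$,
$\limsup_n-\frac1n\log\mu(B^\circ(x,n,\rho))\le h(x)$. This follows from the
Shannon--McMillan--Breiman theorem for a partition of diameter less than $\rho$.
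\item[(E2)] If $\mu$ is ergodic, then
$\lim_{\rho\to0}\liminf_n-\frac1n\log\mu(B(x,n,\rho))=h_\mu(f)$ for
$\mu$-a.e.\ $x$ \cite{BK}.
\item[(E3)] Given $\rho,\eps>0$ there is $\eta>0$ such that, for large $n$, every
$(n,\rho)$-separated subset of $A_{\eta,n}(\mu)$ has at most
$e^{n(h_\mu(f)+\eps)}$ points \cite[Theorem 3.1]{PS}.
\end{enumerate}

\begin{lemma}[cf.\ \cite{CCE2}]\label{le:ae}
For $\Leb$-a.e.\ $x$, all the measures in $p\omega(x)$ are weak-SRB-like.
SRB-like measures are weak-SRB-like.
\end{lemma}

\begin{proof}
If $I(\mu)>0$, then $\sum_n\Leb(A_{\eta,n}(\mu))<\infty$ for some $\eta>0$. By
the Borel--Cantelli lemma, $p\omega(x)$ misses the open $\eta$-ball around $\mu$
for $\Leb$-a.e.\ $x$. So $\mu$ is not SRB-like. Countably many such balls cover
$\{I>0\}$, which gives the first assertion.
\end{proof}

\subsection{Hyperbolic times and discs}

Let $\psi$ and $\varphi_\ell$, $\ell\ge1$, be continuous extensions to $M$ of
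$\log|\det Df|F|$ and $\frac1\ell\log\mm(Df^\ell|F)$. For an invariant measure
$\mu$ on $\Lambda$ we have $S_n\psi/n\to J$ almost everywhere. By Kingman's
theorem, $\varphi_\ell\to\lambda$ in $L^1(\mu)$.

Fix $\eps>0$ and $\ell\ge1$, and put $\varphi=\varphi_\ell-\eps$. We say that $m$
is a \emph{hyperbolic time} for $x$ if
\[
S_{m-j}\varphi(f^jx)\ge0\qquad(0\le j\le m).
\]

For a unit vector $v\in T_yM$, let $\theta(y,v)$ be the distance from $(y,v)$ to
the unit sphere bundle of $F$. For nearby points $y\ne y'$, let $v(y,y')$ be the
normalized orthogonal projection of $y'-y$ on $T_yM$. Given $\alpha,\rho>0$, the
pair $(y,y')$ is \emph{aligned} if $y=y'$, or if $0<|y-y'|\le8\rho$ and
$\theta(y,v(y,y'))\le\alpha$. This is a closed condition.

If $\Gamma$ is a $k$-dimensional submanifold, $\vol_m$ denotes the measure on
$\Gamma$ with density $|\det Df^m|T\Gamma|$ with respect to its Riemannian volume
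$\vol_0$.

The next lemma gathers the geometry we need. Its ingredients are known
\cite{ABV,BY}, and we prove the form used below.

\begin{lemma}\label{le:discs}
There are $\alpha>0$, an open set $W\supset\Lambda$, and a family $\SD$ of
$k$-dimensional submanifolds $\Gamma$ with compact subsets $\Gamma'$, with the
following property. For each small enough $\rho>0$ there is $C\ge1$ such that,
for all $\Gamma\in\SD$ and $m\ge0$:
\begin{enumerate}
\item $\vol_0(\Gamma)\le C$, and
$\Leb(Y\cap W)\le C\sup_{\Gamma\in\SD}\vol_0(Y\cap\Gamma')$ for Borel sets $Y$;
\item if $y,y'\in\Gamma\cap B(x,m,4\rho)$, then $(f^jy,f^jy')$ is aligned for
$0\le j\le m$;
\item if $(f^jy,f^jy')$ is aligned for $0\le j\le m$, then
$|y-y'|\le Ce^{-S_m\varphi(y)}|f^my-f^my'|$;
\item if $y\in\Gamma$, $j\le m$ and $f^jy\in B(z,m-j,4\rho)$, then
\[
\Big|\log\frac{d\vol_m}{d\vol_j}(y)-S_{m-j}\psi(z)\Big|\le\eps(m-j);
\]
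\item $\vol_m(\Gamma\cap B(x,m,4\rho))\le C$ for $x\in\Gamma$;
\item $\vol_m(\Gamma\cap B(x,m,\rho/2))\ge1/C$ if $m$ is a hyperbolic time for
$x\in\Gamma'$.
\end{enumerate}
If $U=M$ and $E=\{0\}$, we may take $\SD=\{M\}$ and $\Gamma'=M$.
\end{lemma}

\begin{proof}
Call a $k$-plane $V\subset T_yM$ admissible if $\theta(y,v)\le\alpha$ for all its
unit vectors. By uniform continuity, we can fix $\alpha$ so that the following
hold for all small $\rho$.
\begin{itemize}
\item[(a)] Aligned pairs satisfy
$|f^\ell y-f^\ell y'|\ge e^{\ell\varphi(y)}|y-y'|$.
\item[(b)] If $V\subset T_yM$ is admissible and $|z-y|\le4\rho$, then
$\big|\log|\det Df|V|-\psi(z)\big|\le\eps$.
\item[(c)] If $V\subset T_yM$ is admissible, then the vectors of admissible
planes and the chords of aligned pairs, based within $4\rho$ of $y$, make an
angle at most $\pi/3$ with $V$.
\end{itemize}

Extend $E$ and $F$ continuously near $\Lambda$. Let $\SN$ be the set of unit
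vectors $v$ based in the open set $f^n(U)$ with $|v_E|<a|v_F|$. Take $a$ small
and then $n$ large. By domination, the normalized derivative of $f^{N_1}$ maps
$\overline\SN$ into $\SN$. Moreover, the first $N_1$ iterates of $\overline\SN$
lie in $\{\theta<\alpha\}$.

For $j\le N_1$, the difference between $v(f^jy,f^jy')$ and the normalization of
$Df^jv(y,y')$ tends to $0$ uniformly as $|y-y'|\to0$. So, for small $\rho$, the
same two properties hold for the directions $v(y,y')$ with $|y-y'|\le8\rho$.

Near each $z\in\Lambda$ take a box foliated by $k$-discs which, in the
exponential chart, are parallel to $F_z$. If the box is small, all the unit
tangent vectors and all the directions $v(y,y')$ of these discs lie in $\SN$.
Cover $\Lambda$ by the interiors of finitely many concentric boxes of half the
size, and let $W$ be their union. Let $\SD$ consist of the discs of the
corresponding boxes, with $\Gamma'$ the closed inner half of $\Gamma$. We take
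$\rho$ smaller than the distance from each $\Gamma'$ to $\partial\Gamma$.

Now (1) follows from Fubini's theorem, and (2) from the invariance of $\SN$. All
the planes $Df^j(T_y\Gamma)$ are admissible, so (b) gives (4).

For (3), assume $y\ne y'$ and put $a_i=\log|f^iy-f^iy'|$. For small $\rho$ we have
$|a_{i+1}-a_i|\le L$ for $i<m+\ell$, where $L$ depends only on $f$. By (a),
$a_{i+\ell}-a_i\ge\ell\varphi(f^iy)$ for $i<m$. Summing,
\[
\ell S_m\varphi(y)\le\sum_{i=m}^{m+\ell-1}a_i-\sum_{i=0}^{\ell-1}a_i
\le\ell(a_m-a_0)+\ell^2L .
\]
This proves (3) with the constant $C_0=e^{\ell L}$.

Let $\pi$ be the orthogonal projection on $Df^m(T_x\Gamma)$, and put
$\Pi=\pi\circ f^m$. By (2), (3) and (c), the map $\Pi$ is injective on
$\Gamma\cap B(x,m,4\rho)$. Its Jacobian with respect to $\vol_m$ is between
$2^{-k}$ and $1$ there, and its image lies in a ball of radius $4\rho$. This
gives (5).

Finally, let $m$ be a hyperbolic time for $x\in\Gamma'$, and let
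$O=\Gamma\cap B^\circ(x,m,\rho/2)$. The closure of $O$ is a compact subset of
$\Gamma$. For $y\in\overline O$ and $j\le m$, (3) and (c) give
\[
|f^jx-f^jy|\le C_0|f^mx-f^my|\le2C_0|\Pi x-\Pi y| .
\]
Hence $\Pi(\partial O)$ misses the open ball of radius $\rho/(4C_0)$ around
$\Pi x$. The set $\Pi(O)$ is therefore open and relatively closed in this ball,
so it contains the ball. This gives (6).
\end{proof}

\begin{lemma}\label{le:reduce}
If $\mu$ is invariant and supported on $\Lambda$, then
\[
-I(\mu)\le\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log
\sup_{\Gamma\in\SD}\vol_0(\Gamma'\cap A_{\eta,n}(\mu)).
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. For small $\kappa>0$ we have
$\dist(\sigma_n(f^jx),\sigma_n(x))<\eta/2$ whenever $j\le\kappa n$. Since $W$ is
open and $\mu(W)=1$, there is $\eta'<\eta/2$ such that $\sigma_n(x)(W)>1-\kappa$
on $A_{\eta',n}(\mu)$. Therefore
\[
A_{\eta',n}(\mu)\subset\bigcup_{j\le\kappa n}f^{-j}\big(W\cap A_{\eta,n}(\mu)\big).
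\]
As $f$ is a local diffeomorphism, $f_*\Leb\le L'\Leb$ for a constant $L'\ge1$. The
volume of the union is at most $(n+1)(L')^{\kappa n}\Leb(W\cap A_{\eta,n}(\mu))$.
Apply Lemma~\ref{le:discs}(1), then let $\kappa\to0$ and $\eta\to0$.
\end{proof}

\section{Large deviations}\label{s:ld}

Fix $\eps$ and $\ell$, and take $\rho$ and $C$ from Lemma~\ref{le:discs}. These
constants do not depend on the integer $N$ below.

\subsection{Cost functions}

\begin{definition}\label{de:cost}
An \emph{$N$-cost} is a lower semicontinuous function $\xi:M\to[0,\infty)$ with
finitely many values for which there is $m_0$ with the following property. For
all $\Gamma\in\SD$, $x\in\Gamma$, $m\ge m_0$ and $s>0$, every
$(N,\rho)$-separated set
\[
Q\subset\{\xi\ge s\}\cap f^m\big(\Gamma\cap B(x,m,\rho)\big)
\]
satisfies $\sum_{z\in Q}e^{-S_N\psi(z)}\le e^{-Ns}$.
\end{definition}

The costs incurred at well separated hyperbolic times add up, whatever the orbit
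does in between.

\begin{lemma}\label{le:product}
Let $\xi$ be an $N$-cost. Let $m_0\le m_1<\dots<m_r\le n$ satisfy
$m_{i+1}\ge m_i+N$ for $1\le i<r$, and let $s_1,\dots,s_r>0$. Let $Y$ be the set
of $x\in\Gamma'$ such that, for $1\le i\le r$, the time $m_i$ is hyperbolic for
$x$ and $\xi(f^{m_i}x)\ge s_i$. Then
\[
\vol_0(Y)\le C^{2r+1}\exp\Big(2\eps n+\eps Nr-N\sum_is_i\Big).
\]
\end{lemma}

\begin{proof}
Item numbers refer to Lemma~\ref{le:discs}. Assume $Y\ne\emptyset$ and put
\[
q_i=\sup_{x\in Y}\vol_{m_i}(Y\cap B(x,m_i,\rho)),\qquad p_i=Ce^{\eps N-Ns_i}.
\]
Fix $i$ and $x\in Y$, and let $Y_x=Y\cap B(x,m_i,\rho)$. Choose a maximal
$(N,\rho)$-separated subset $Q$ of $f^{m_i}(Y_x)$. For $z\in Q$ define
\[
R_z=\{y\in\Gamma\cap B(x,m_i,2\rho):f^{m_i}y\in B(z,N,2\rho)\}.
\]
If $z=f^{m_i}y_z$ with $y_z\in Y_x$, then $R_z\subset B(y_z,m_i+N,4\rho)$. By (5)
and (4), we have $\vol_{m_i}(R_z)\le Ce^{\eps N-S_N\psi(z)}$. Since $\xi$ is an
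$N$-cost, the set $R=\bigcup_zR_z$ satisfies $\vol_{m_i}(R)\le p_i$. By the
maximality of $Q$,
\begin{equation}\label{eq:R}
\Gamma\cap B(y,m_i+N,\rho)\subset R\qquad(y\in Y_x).
\end{equation}
In particular $Y_x\subset R$, and so $q_r\le p_r$.

Suppose now that $i<r$, and put $b=m_{i+1}-m_i$. For $y\in Y$, (4) and (6) give
\begin{align*}
\vol_{m_i}(Y\cap B(y,m_{i+1},\rho))&\le e^{-S_b\psi(f^{m_i}y)+\eps b}\,q_{i+1},\\
\vol_{m_i}(\Gamma\cap B(y,m_{i+1},\rho/2))&\ge C^{-1}e^{-S_b\psi(f^{m_i}y)-\eps b}.
\end{align*}
So the first volume is at most $Ce^{2\eps b}q_{i+1}$ times the second. Let $y$
range over a maximal $(m_{i+1},\rho)$-separated subset of $Y_x$. The sets in the
first line cover $Y_x$. The sets in the second line are disjoint, and they lie in
$R$ by \eqref{eq:R}. Hence
\[
q_i\le Ce^{2\eps(m_{i+1}-m_i)}\,p_i\,q_{i+1}.
\]
The same comparison between the times $0$ and $m_1$, with $Y$ and $\Gamma$ in
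place of $Y_x$ and $R$, gives $\vol_0(Y)\le Ce^{2\eps m_1}q_1\vol_0(\Gamma)$.
Multiply these inequalities and use (1).
\end{proof}

\begin{proposition}\label{pr:key}
Let $\xi$ be an $N$-cost with at most $q$ values, and let $t>0$. Every invariant
measure $\mu$ on $\Lambda$ satisfies
\[
I(\mu)\ge\int\min\{\xi\circ f,t\varphi\}\,d\mu-3\eps-\frac{\log(C^2(q+1))}N .
\]
\end{proposition}

\begin{proof}
The function $w=\min\{\xi\circ f,t\varphi\}$ is bounded and lower semicontinuous.
Since $I\ge0$, we may assume that $\int w\,d\mu>0$. Fix $0<a<\int w\,d\mu$. For
small $\eta$, every $x\in A_{\eta,n}(\mu)$ satisfies $S_nw(x)\ge an$.

Take such a point $x$. Call $m\in[1,n]$ a \emph{record} if $S_mw(x)>S_jw(x)$ for
all $0\le j<m$. As $w\le t\varphi$, records are hyperbolic times for $x$. The
running maximum of $S_jw(x)$ increases only at records. At a record $m$ it
increases by at most $w(f^{m-1}x)\le\xi(f^mx)$. Thus $\xi(f^mx)>0$ at each record,
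and
\[
\sum_{m\text{ record}}\xi(f^mx)\ge S_nw(x)\ge an .
\]
Discard the records smaller than $m_0$, and keep the residue class modulo $N$ that
contributes most to the sum. We obtain hyperbolic times $m_1<\dots<m_r$ in one
residue class, and values $s_i=\xi(f^{m_i}x)$, with
\[
N\sum_is_i\ge an-m_0\max\xi,\qquad r\le n/N+1 .
\]
There are at most $N(q+1)^{n/N+1}$ possibilities for the data $(m_i,s_i)_i$. By
Lemma~\ref{le:product}, for large $n$ and uniformly in $\Gamma\in\SD$,
\[
\vol_0(\Gamma'\cap A_{\eta,n}(\mu))\le
\big(C^2(q+1)\big)^{n/N}\exp\big((3\eps-a)n+O(1)\big).
\]
Apply Lemma~\ref{le:reduce} and let $a\to\int w\,d\mu$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:A} and~\ref{th:E}}

It suffices to prove Theorem~\ref{th:E}. Fix $t,\eps>0$, and choose $\ell$ such
that $\|\varphi-\lambda\|_{L^1(\mu)}<2\eps$. For $N\ge1$ define
\[
b_N(z)=\frac1N\Big(S_N\psi(z)+\log\mu\big(B^\circ(z,N,\rho/2)\big)\Big),\qquad
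\xi_N=\eps\sum_{j\ge1}\mathbf 1_{\{b_N>j\eps\}}.
\]
The function $b_N$ is lower semicontinuous and at most $\|\psi\|_\infty$. So
$\xi_N$ is lower semicontinuous and has at most $1+\|\psi\|_\infty/\eps$ values.
Moreover $\xi_N\ge\max\{b_N,0\}-\eps$, and $\xi_N\le b_N$ wherever $\xi_N>0$.

If $s>0$ and $Q\subset\{\xi_N\ge s\}$ is $(N,\rho)$-separated, then
\[
\sum_{z\in Q}e^{-S_N\psi(z)}\le
e^{-Ns}\sum_{z\in Q}\mu\big(B^\circ(z,N,\rho/2)\big)\le e^{-Ns},
\]
because the balls are disjoint. Hence $\xi_N$ is an $N$-cost.

By (E1), $\liminf_N\xi_N\ge\Delta-\eps$ almost everywhere, and $\Delta$ is
invariant. Let $N\to\infty$ in Proposition~\ref{pr:key}. Fatou's lemma gives
\[
I(\mu)\ge\int\min\{\Delta-\eps,t\varphi\}\,d\mu-3\eps
\ge\int\min\{\Delta,t\lambda\}\,d\mu-(4+2t)\eps .
\]
Letting $\eps\to0$ proves the first inequality.

For the second, take $\eta$ as in (E3), and so small that
$S_n\psi\ge n(\int J\,d\mu-\eps)$ on $A_{\eta,n}(\mu)$. For large $n$, the set
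$\Gamma'\cap A_{\eta,n}(\mu)$ is covered by at most $e^{n(h_\mu(f)+\eps)}$ balls
$B(x,n,\rho)$ centered in it. By Lemma~\ref{le:discs}(4,5), each of them meets
$\Gamma$ in a set of volume at most $Ce^{\eps n-S_n\psi(x)}$.
Lemma~\ref{le:reduce} gives $I(\mu)\ge\int J\,d\mu-h_\mu(f)-3\eps$. Let $\eps\to0$
and recall that $h_\mu(f)=\int h\,d\mu$. \qed

\section{Entropy Formula}\label{s:ef}

\subsection{Proof of Corollaries~\ref{co:B} and~\ref{co:F}}

Let $I(\mu)=0$. By Theorem~\ref{th:E}, $\int\min\{\Delta/t,\lambda\}\,d\mu\le0$
for all $t>0$. As $t\to0$, the integrand converges boundedly to $0$ on $G_F$ and
to $\lambda$ elsewhere. This proves item (1) of both corollaries.

If $F=TM$ and $\lambda\ge0$, then $J=\Sigma^+$. The second inequality of
Theorem~\ref{th:A} and Ruelle's inequality then give Corollary~\ref{co:B}(2).

Suppose that $f$ is non-uniformly expanding and $\mu$ is SRB-like. Then $\mu$ is a
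limit of measures $\nu\in p\omega(x)$ with $x$ satisfying \eqref{eq:nue}. So
$\int\log\|Df^{-1}\|\,d\mu\le\log\sigma$. By item (1),
\[
|\log\sigma|\le\int\lambda\,d\mu\le\int_G\lambda\,d\mu\le\mu(G)\log\max\|Df\| ,
\]
which is Corollary~\ref{co:B}(3).

We turn to Corollary~\ref{co:F}(2). If $u=0$, the components in question have
$h=\Sigma^+=0$ by Ruelle's inequality. Otherwise, note that
$\dim E^u\le u\le\dim E^u+l$. So the last few bundles of the splitting add up to a
dominating bundle $F$ of dimension $u$. The exponents along $F$ are the $u$
largest, hence $\lambda_F>0$ almost everywhere. Item (1) gives $\mu(G_F)=1$. On the
components with exactly $u$ positive exponents we get
$\Sigma^+=J_F\le h\le\Sigma^+$. \qed

\subsection{Proof of Corollary~\ref{co:C}}

Here $\SD=\{M\}$. Let $\mu$ be ergodic with $\lambda>0$. Taking $t$ large in
\eqref{eq:A} gives $I(\mu)\ge\Delta$.

For the opposite inequality, fix $\eta>0$ and a small $\eps>0$, and choose $\ell$
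with $\int\varphi\,d\mu>0$. Let $H_n$ be the set of points for which $n$ is a
hyperbolic time. Counting the records of $S_j\varphi$ gives
$S_n\varphi\le\|\varphi\|_\infty\sum_{m=1}^n\mathbf 1_{H_m}$. Integrating, there is
$c>0$ such that $\mu(H_n)\ge2c$ for infinitely many $n$.

By the ergodic theorem and (E2), if $\rho$ is small then, for infinitely many $n$,
there is $Y_n\subset H_n$ with $\mu(Y_n)\ge c$ whose points satisfy
\[
B(y,n,\rho)\subset A_{\eta,n}(\mu),\quad S_n\psi(y)\le n(J+\eps),\quad
\mu(B(y,n,\rho))\le e^{-n(h-\eps)} .
\]
A maximal $(n,\rho)$-separated subset of $Y_n$ has at least $ce^{n(h-\eps)}$
points. The balls $B(y,n,\rho/2)$ around them are disjoint. By
Lemma~\ref{le:discs}(4,6), each has volume at least $C^{-1}e^{-n(J+2\eps)}$.
Therefore $\limsup\frac1n\log\Leb(A_{\eta,n}(\mu))\ge-\Delta-3\eps$, and
$I(\mu)\le\Delta$.

This proves the first assertion, and with it (1)$\Rightarrow$(2).
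Corollary~\ref{co:B}(1) gives (2)$\Rightarrow$(1).

If $\mu$ is as in (2), then $\int\log\|(Df^\ell)^{-1}\|\,d\mu<-c$ for some $\ell$
and $c>0$. For small $\eta$, the set in (3) contains $A_{\eta,n}(\mu)$. So
(2)$\Rightarrow$(3).

Conversely, consider the compact set of probabilities $\nu$ with
$\int\log\|(Df^\ell)^{-1}\|\,d\nu\le-c$. If $I$ were positive on it, a finite
subcover would show that the volume in (3) decays exponentially. So under (3) this
set contains a weak-SRB-like measure $\mu$. By subadditivity,
$\int\lambda\,d\mu\ge c/\ell$. \qed

\section{Gibbs $cu$-states}\label{s:gibbs}

Now $f$ is a $C^{1+\beta}$ diffeomorphism. By domination, the exponents along $E$
are at most $\lambda-\gamma$, where $\gamma=(\log2)/N_1$.

We use the following facts from Pesin theory. On $\{\lambda>0\}$ there is a
measurable partition $\zeta$ subordinate to $W^F$: for almost every $z$, the atom
$\zeta(z)$ is a neighborhood of $z$ in $W^F(z)$. Denote the conditional measures by
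$\mu^\zeta_z$. Then, for almost every $z$ with $\lambda(z)>0$:
\begin{enumerate}
\item[(P1)] If $\max\{0,\lambda(z)-\gamma\}<\chi<\lambda(z)$ and $r>0$ is small
enough, every $z'$ with $|f^{-n}z-f^{-n}z'|\le re^{-\chi n}$ for all $n\ge0$ lies
in $\zeta(z)$. This is the local unstable manifold theorem \cite{Ru79} combined
with subordination.
\item[(P2)] For every $\rho>0$,
$\limsup_N-\frac1N\log\mu^\zeta_z(B^\circ(z,N,\rho))\le h^F(z)$. See
\cite[Part II, Section 7]{LY}, and \cite{Br} for class $C^{1+\beta}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:G}]
Fix $t,s>0$ and consider the invariant set $X=\{\lambda>0,\ J-h^F>2s\}$. Given
$\eps>0$, choose $\ell$ with $\|\varphi-\lambda\|_{L^1(\mu)}<2\eps$, and take $\rho$
from Lemma~\ref{le:discs}. Below, $o(1)$ refers to $\eps\to0$. We construct an
$N$-cost that equals $s$ on most of $X$.

Say that $z'$ is \emph{related} to $z$ if $(f^{-n}z,f^{-n}z')$ is aligned for all
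$n\ge0$. By Lemma~\ref{le:discs}(3), this implies
\[
|f^{-n}z-f^{-n}z'|\le Ce^{-S_n\varphi(f^{-n}z)}|z-z'|\qquad(n\ge0).
\]
The limit $\varphi^*(z)$ of $S_n\varphi(f^{-n}z)/n$ satisfies
$\|\varphi^*-\lambda\|_{L^1(\mu)}<2\eps$. So $\varphi^*>\max\{0,\lambda-\gamma\}$ on
$X$, outside a set of measure $o(1)$. At almost every such point $z$, (P1) shows
that all points related to $z$ and close enough to it lie in $\zeta(z)$.

Hence there are $r_0>0$ and a compact set $K_0\subset X$, with
$\mu(X\setminus K_0)=o(1)$, such that related points of $K_0$ at distance less than
$r_0$ lie in the same atom. A set of pairwise related points of $K_0$ therefore meets
at most $n_0$ atoms, where $n_0$ depends only on $r_0$.

By (P2), for every large $N$ there is a compact set $K\subset K_0$ with
$\mu(K_0\setminus K)<\eps$ on which
\[
e^{-S_N\psi(z)}\le e^{-2Ns}\,\mu^\zeta_z\big(B^\circ(z,N,\rho/4)\big).
\]
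We also require $n_0<e^{Ns}$. If $Q\subset K$ is $(N,\rho/2)$-separated and its
points are pairwise related, summing over each atom gives
\begin{equation}\label{eq:leaf}
\sum_{z\in Q}e^{-S_N\psi(z)}\le n_0e^{-2Ns}<e^{-Ns}.
\end{equation}

We claim that $\xi=s\mathbf 1_Z$ is an $N$-cost for some open neighborhood $Z$ of
$K$. Otherwise there are $m_j\to\infty$ and $(N,\rho)$-separated sets
\[
Q_j\subset f^{m_j}\big(\Gamma_j\cap B(x_j,m_j,\rho)\big),
\]
contained in the $1/j$-neighborhood of $K$, with
$\sum_{z\in Q_j}e^{-S_N\psi(z)}>e^{-Ns}$. Since $N$ is fixed, their cardinalities are
bounded. Along a subsequence they converge, point by point, to an
$(N,\rho/2)$-separated set $Q\subset K$. The points of $Q$ are pairwise related, by
Lemma~\ref{le:discs}(2) and because alignment is a closed condition. This contradicts
\eqref{eq:leaf}, and the claim follows.

Apply Proposition~\ref{pr:key} to $\xi$ with $N$ large, and then let $\eps\to0$. Since
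$\xi\ge s\mathbf 1_K$ and $\mu(X\setminus K)=o(1)$, we obtain
\[
0=I(\mu)\ge\int\min\{s\mathbf 1_X,t\lambda\}\,d\mu .
\]
Dividing by $t$ and letting $t\to0$ gives
$\int_X\lambda\,d\mu+\int_{\{\lambda\le0\}}\lambda\,d\mu\le0$. As $s\to0$, the set $X$
increases to $\{\lambda>0\}\setminus G'$. This completes the proof.
\end{proof}

\end{document}
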